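\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PV}{\mathrm{P}\!\!}
\begin{document}
\thispagestyle{empty}
\null\vskip 2cm
\centerline{\Large\bf EXACT DECAY CONSTANTS}
\vskip0.5cm
\centerline{\Large\bf OF PSEUDOSCALAR MESONS}
\vskip0.5cm
\centerline{\Large\bf IN CONFINING RELATIVISTIC QUARK MODELS}
\vskip 2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
The decay constants of pseudoscalar mesons are obtained exactly, with no
trial wave function, in the four-dimensional light-front quark model that
combines holographic transverse confinement with 't~Hooft's longitudinal
equation. For arbitrary quark masses they are explicit functions of the quark
masses, the two confinement scales and the meson spectrum. For a ground state
we derive elementary upper and lower bounds that contain no meson mass but its
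own. For a heavy-light meson of mass $M$ the relative gap between them is
$O(M^{-3/2})$. At fixed confinement scales the decay constant falls like
$1/M$, and the published universal parameter set implies $F_B<106$~MeV. In a
rotationally invariant variant with string tension $\sigma$ and equal quark
masses $m$, every $S$-wave pseudoscalar obeys $FM=m\sqrt{6\sigma/\pi}$. The
results are exact within the models. As predictions for real mesons they do
not reach the accuracy of lattice QCD.
\end{abstract}
\newpage

\section{Introduction}

The decay constant of a pseudoscalar meson measures the amplitude for its
valence quarks to annihilate. For slow quarks it reduces to the wave function
at the origin [1], and in a linear potential the Fermi--Schwinger formula
gives that value without any need to solve the wave equation [2]. The familiar
relativistic versions of this shortcut are only semiclassical [3].

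One way to deal with fast quarks is to compute in QCD itself. The lattice
averages are $F_D=212.0(7)$, $F_{D_s}=249.9(5)$, $F_B=190.0(1.3)$ and
$F_{B_s}=230.3(1.3)$~MeV [4]. These are the best numerical values, and nothing
below improves on them.

Another way is to construct a relativistic quark model. Micu [5] expressed the
decay constants of light and heavy pseudoscalars through the meson and quark
masses and an internal function. Her model has no equation for this function,
and the choice matters: her trial functions give $F_D$ from 109 to 168~MeV at
$m_c=1.3$~GeV, and $F_B$ from 87 to 178~MeV at $m_b=4.3$~GeV. Other models use
a parametrized wave function [6] or solve a bound-state equation numerically
[7]. Our aim is a formula of Micu's kind, valid in a confining model, from
which the wave function has been eliminated.

We use light-front holography [8] completed by 't~Hooft's equation [9] for the
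longitudinal motion. This model was proposed by Chabysheva and Hiller [10],
was applied to light and heavy mesons by Ahmady {\it et al.} [11], and remains
in use [12]. In those works the longitudinal equation is diagonalized
numerically.

The calculation builds on analytic studies of the two-dimensional theory. For
one special quark mass, Fateev, Lukyanov and Zamolodchikov (FLZ) [13] related
the solution of the inhomogeneous equation to the ratio of the odd and even
spectral determinants. They also noted that its residues are proportional to
the decay constants. Their method has since been extended to other masses and
related problems [14]. Very recently Litvinov, Shestopalov and Slavnov [15]
proved that for unequal masses the spectrum is simple and splits into two
sectors, and they expressed the norm of an eigenfunction through two of its
moments. Their determinant identities are established up to an entire
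function.

Our eq.~(10) is equivalent to the sector and norm relations of Ref.~[15]. We
derive it again because we need its off-shell form. Our eq.~(13) is a ratio
relation of the FLZ type, proved here for all masses with no undetermined
factor. To our knowledge the new results are the decay constants (15), (16)
and (22), the two-sided bounds (17), and the heavy-quark relations (18) and
(19). The closest earlier bound known to us is an upper bound for a static
quark in two dimensions [16].

The second section defines the model and derives these results. The third
checks them against a known spectrum and applies them to the $D$ and $B$
mesons. The fourth discusses their scope.

\section{Calculation of the decay constants}

Let $x$ be the light-front momentum fraction of the quark, $m_1,m_2>0$ the
quark masses, and $w=\sqrt{x(1-x)}$. The longitudinal modes solve
$$H\phi\equiv W(x)\phi(x)+g^2\,\PV\int_0^1\frac{\phi(x)-\phi(y)}{(x-y)^2}\,dy
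=s\,\phi(x),\qquad W=\frac{m_1^2}{x}+\frac{m_2^2}{1-x}.\eqno(1)$$
We denote the eigenvalues by $s_0\le s_1\le\dots$ and the real normalized
eigenfunctions by $\phi_n$. The transverse modes are those of an oscillator of
scale $\kappa$ in the variable $\zeta=w|{\bf b}_\perp|$, where ${\bf b}_\perp$
is the transverse separation. The pseudoscalar states are spin singlets with
no orbital angular momentum and with even $n$ [10, 11]:
$$\Psi(x,{\bf b}_\perp)=\frac{\kappa w}{\sqrt\pi}\,
L_{n_\perp}(\kappa^2\zeta^2)\,e^{-\kappa^2\zeta^2/2}\,\phi_n(x),\qquad
M^2=4\kappa^2n_\perp+s_n .\eqno(2)$$
Here $L_{n_\perp}$ is a Laguerre polynomial. In the convention
$F_\pi\approx130$~MeV the decay constant is $\sqrt{6/\pi}\int\Psi(x,0)\,dx$
[8], that is
$$F=\frac{\sqrt6\,\kappa}{\pi}\,N_n,\qquad N_n=\int_0^1w\,\phi_n\,dx .
\eqno(3)$$
We also need $I_n=\int_0^1\phi_n\,dx$. In two-dimensional QCD with many
colours the decay constant is $\sqrt{N_c/\pi}\,I_n$ [9].

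With $\alpha_i=m_i^2-g^2$ we define, for $s>0$,
$$e_{1,2}=\frac{s\pm(m_1^2-m_2^2)}{2\sqrt s},\qquad
p^2=e_1^2-\alpha_1=e_2^2-\alpha_2,\qquad \bar x=\frac{e_1}{\sqrt s}.\eqno(4)$$
These are the rest-frame energies and momentum of two free particles with
squared masses $\alpha_i$. Since $W\ge(m_1+m_2)^2$, every level has
$\sqrt{s_n}>m_1+m_2$, and therefore $e_i>m_i$ and $p>g$. We put $g=1$ in the
derivations and restore it in the results.

\medskip\noindent{\it A quadratic identity.}
Set $x=\sin^2(\theta/2)$, so that $w=\frac12\sin\theta$ and $dx=w\,d\theta$.
For $m_1=m_2=1$ the operator (1), which we then call $H_0$, satisfies the
classical airfoil relation $H_0\sin n\theta=\pi n\sin n\theta/w$. If
$\phi=\sum b_n\sin n\theta$ and $\psi=\sum b'_n\sin n\theta$, the form of
$H-s$ is thus
\begin{align}
\E_s(\phi,\psi)&=\int_0^1(W-s)\phi\psi\,dx+\frac12\iint
\frac{[\phi(x)-\phi(y)][\psi(x)-\psi(y)]}{(x-y)^2}\,dx\,dy\notag\\
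&=\frac{\pi^2}{2}\sum_{n\ge1}n\,b_nb_n'
+\int_0^\pi\frac{q}{w}\,\phi\psi\,d\theta ,\tag{5}
\end{align}
where
$$q(x)=\alpha_1(1-x)+\alpha_2x-sw^2=s(x-\bar x)^2-p^2 .$$
By the first line of (5), the form of $H$ is bounded above and below by
positive multiples of that of $H_0$. Its domain is therefore
$\D=\{\sum nb_n^2<\infty\}$, and $H$ is understood as the operator of this
form. Smooth functions of compact support are dense in $\D$. The embedding of
$\D$ in $L^2(dx)$ is compact, so the spectrum is discrete. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(dx)$. The
moments
$$J[\phi]=\int_0^\pi\phi\,d\theta,\quad
X[\phi]=\int_0^\pi(x-\tfrac12)\phi\,d\theta,\quad
Y[\phi]=\int_0^\pi(x-\bar x)\phi\,d\theta\eqno(6)$$
are continuous on $\D$, and $sY=sX-\frac12(\alpha_1-\alpha_2)J$.

Expand $f\in\D$ in cosines, $f=\sum_{n\ge0}a_n\cos n\theta$, and define
$$Af=\sum_{n\ge1}a_n\sin n\theta=\frac w\pi\,\PV\int_0^\pi
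\frac{f(x')}{x-x'}\,d\theta'.\eqno(7)$$
The second equality is Glauert's integral. Note that
$\int_0^1Af\,dx=\pi a_1/4=-X[f]$.

If $b_n$ are the sine coefficients of the same $f$, then
$\sum na_n^2\le\sum nb_n^2$. Indeed, up to a common factor the two sums are
the Dirichlet integrals of $\sum a_ne^{-ny}\cos n\theta$ and
$\sum b_ne^{-ny}\sin n\theta$ over the half-strip $0<\theta<\pi$, $y>0$. The
first function minimizes this integral among all extensions of $f$. Hence $A$
is bounded on $\D$. So is multiplication by a polynomial in $x$, which only
shifts the $b_n$.

For any polynomial $\ell$ and any $\phi\in\D$ we claim that
\begin{align}
\E_s(\phi,A(\ell\phi))={}&-\frac\pi2\int_0^1\ell'\phi^2\,dx\notag\\
&+\frac1{2\pi}\iint\frac{q(x)\ell(x')-q(x')\ell(x)}{x-x'}\,
\phi(x)\phi(x')\,d\theta\,d\theta'.\tag{8}
\end{align}
The kernel is a polynomial, so both sides are continuous on $\D$. It suffices
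to take $\phi$ smooth and of compact support. With $f=\ell\phi$, the sum in
(5) becomes
$$\frac{\pi^2}2\sum nb_na_n=\pi\int_0^\pi f\,\partial_\theta\phi\,d\theta
=-\frac\pi2\int_0^1\ell'\phi^2\,dx .$$
In the last term of (5) the factor $w$ cancels against the one in (7).
Symmetrizing in $x$ and $x'$ then gives the double integral in (8).

The choices $\ell=1$ and $\ell=x-\bar x$ yield
$$\pi\,\E_s(\phi,A\phi)=sJY,\eqno(9a)$$
$$2\pi\,\E_s(\phi,A((x-\bar x)\phi))=sY^2+p^2J^2-\pi^2\|\phi\|^2.\eqno(9b)$$
The terms of (9a) linear in $s$ give also $\pi(\phi,A\phi)=-JX$. For an
eigenfunction with eigenvalue $s$ the left sides of (9) vanish, so
$$JY=0,\qquad sY^2+p^2J^2=\pi^2\|\phi\|^2.\eqno(10)$$
On an eigenspace the linear map $\phi\mapsto(J,Y)$ is thus injective, and its
image lies in the union of two lines. As in Ref.~[15], all levels are
therefore simple.

\medskip\noindent{\it The order of the levels.}
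We next show that, with a suitable sign of $\phi_n$,
$$Y=0,\quad J=\frac\pi p\quad(n\ \hbox{even}),\qquad\quad
J=0,\quad Y=\frac{\pi}{\sqrt{s_n}}\quad(n\ \hbox{odd}).\eqno(11)$$
The form depends analytically on $m_1^2,m_2^2$ and has a fixed domain. Since
the levels are simple, $s_n$ and $\pm\phi_n\in\D$ vary continuously [17]. By
(10), $p^2J^2$ equals $0$ or $\pi^2$, so it does not change. It is thus enough
to treat $m_1=m_2=1$. There, functions symmetric under $x\to1-x$ have $Y=0$ and
antisymmetric ones have $J=0$.

That the two kinds of level alternate in this case is known [13, 18], and the
proof is short. If $J[f]=0$, then $a_0=0$ and
$$\|Af\|^2-\|f\|^2=\sum_{j+k\ {\rm even}}\frac{a_ja_k}{(j+k)^2-1}\ge0,$$
because $[(j+k)^2-1]^{-1}=\frac12\int_0^1t^{j+k-2}(1-t^2)\,dt$. On such
functions $A$ is injective and does not increase the Rayleigh quotient of
$H_0$. It also exchanges symmetric and antisymmetric functions.

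Call the symmetric and antisymmetric levels $s_k^+$ and $s_k^-$, $k\ge0$.
Apply $A$ to the span of the first $k+1$ antisymmetric eigenfunctions. The
min-max principle gives $s_k^+\le s_k^-$. Apply it next to the subspace $J=0$
of the span of the first $k+2$ symmetric ones. This gives
$s_k^-\le s_{k+1}^+$. Simplicity makes both inequalities strict, and (11)
follows.

\medskip\noindent{\it The spectral product.}
For $z$ outside the spectrum put
$$u_z=(H-z)^{-1}1=\sum_n\frac{I_n\phi_n}{s_n-z},\qquad
r(z)=1+\frac z\pi J[u_z].\eqno(12)$$
The series converges in $\D$. By (11), $r$ is meromorphic with at most simple
poles at the even levels, and $(1-z/s_n)\,r(z)\to I_nJ[\phi_n]/\pi$ as
$z\to s_n$. We prove that
$$r(z)=h(z)\equiv\prod_{j\ {\rm even}}\frac{1-z/s_{j+1}}{1-z/s_j}.\eqno(13)$$
The product converges because
$\sum_{j\ \rm even}(1/s_j-1/s_{j+1})\le1/s_0$. We need three properties of
$r$.

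First, $r$ vanishes at the odd levels. Let $n$ be odd and $z>0$, and polarize
(9a) on the pair $\phi_n,u_z$. Since $J[\phi_n]=0$,
$$\pi\E_z(\phi_n,Au_z)+\pi\E_z(u_z,A\phi_n)=zX[\phi_n]J[u_z].$$
The first form equals $(s_n-z)(\phi_n,Au_z)$. The second equals
$\int A\phi_n\,dx=-X[\phi_n]$. Thus
$$X[\phi_n]\,r(z)=(s_n-z)(\phi_n,Au_z).$$
As $z\to s_n$ the right side tends to $I_n(\phi_n,A\phi_n)$, which is zero
because $\pi(\phi,A\phi)=-JX$. Since $X[\phi_n]=Y[\phi_n]\ne0$, we get
$r(s_n)=0$.

Second, $r(z)\to0$ as $z\to-\infty$. The first line of (5) shows that the form
of $H$ is a Dirichlet form, so its resolvent is sub-Markovian [17]. For $z<0$
this means $0\le1+zu_z\le1$. Moreover $1+zu_z\to0$ in $L^2(dx)$. Bounded
convergence gives $r=\pi^{-1}\int_0^\pi(1+zu_z)\,d\theta\to0$.

Third, as $\sum I_n^2=1$, the squared form norm of $u_z$ is at most
$\sup_n s_n/|s_n-z|^2\le2|z|/|{\rm Im}\,z|^2$. Hence
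$|r(z)|\le C|z|^{3/2}/|{\rm Im}\,z|$ for $|z|\ge1$.

Now, for ${\rm Im}\,z>0$, the argument of $h$ is the sum of the angles
subtended at $z$ by the disjoint intervals $[s_j,s_{j+1}]$, $j$ even. It lies
in $(0,\pi)$. Thus $-1/h$ is a Herglotz function, and its integral
representation gives $|1/h|\le C|z|^2/|{\rm Im}\,z|$ for $|z|\ge1$.

The quotient $G=r/h$ is entire by the first property. On the circle $|z|=R$ we
have $|1-z^2/R^2|=2|{\rm Im}\,z|/R$, so $|(1-z^2/R^2)^2G|\le C'R^{3/2}$ there.
The maximum principle gives $G=O(|z|^{3/2})$, so $G$ is a polynomial of degree
at most one. For $z<0$,
$$0<\frac1{h(z)}=\Big(1-\frac z{s_0}\Big)\prod_{j\ \rm odd}
\frac{1-z/s_{j+1}}{1-z/s_j}\le1+\frac{|z|}{s_0}.$$
The second property then gives $G=o(|z|)$ on the negative axis. Hence
$G\equiv G(0)=1$, which is (13).

\medskip\noindent{\it The decay constants.}
For even $n$ define
$$Z_n=\Big(1-\frac{s_n}{s_{n+1}}\Big)\prod_{j\ {\rm even},\ j\ne n}
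\frac{1-s_n/s_{j+1}}{1-s_n/s_j}.\eqno(14)$$
In particular
$$Z_0=\prod_{j\ \rm odd}\frac{1-s_0/s_j}{1-s_0/s_{j+1}},\qquad
1-\frac{s_0}{s_1}<Z_0<1.$$
The residues in (13) give $I_nJ[\phi_n]=\pi Z_n$. With (11) we obtain
$$I_n=\frac pg\,Z_n.\eqno(15)$$

To find $N_n$, test the eigenvalue equation on $w\in\D$. Since $H_0w=\pi$,
this gives $\pi I_n+\int q\,\phi_n\,d\theta=0$. We have
$\int w^2\phi_n\,d\theta=N_n$. Because $Y=0$, the remaining part of $q$, which
is linear in $x$, may be evaluated at $\bar x$, where it equals $e_1e_2-p^2$.
Therefore $s_nN_n=\pi I_n+(e_1e_2-p^2)J$, and (3) becomes
$$\boxed{\;F=\frac{\sqrt6\,\kappa g}{p\,s_n}
\Big[\,e_1e_2-p^2(1-Z_n)\Big]\;}\eqno(16)$$
Here $e_1,e_2,p$ are taken at $s=s_n$. This holds for every state (2) and all
positive quark masses.

\medskip\noindent{\it Bounds without excited states.}
For the ground state $s_0=M^2$. Write $I=I_0$ and $T=e_1e_2/p-p$. We show that
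\begin{gather}
F=\frac{\sqrt6\,\kappa g}{M^2}\,(T+gI),\qquad I_-\le I\le\min(1,I_+),
\tag{17}\\
I_-=\frac{\pi g(m_1+m_2)\sqrt{M^2-(m_1-m_2)^2}}{2pM^2},\notag\\
I_+=\eta+\sqrt{\eta^2+2\eta T/g},\qquad\eta=\frac{\pi^2g^3}{2pM^2}.\notag
\end{gather}
The formula for $F$ restates (15) and (16). Replacing $\phi$ by $|\phi|$ does
not increase the form, so $\phi_0\ge0$. The Schwarz inequality gives $I\le1$
and $I^2\le JN_0=2\eta(T+I)$. This is the upper bound.

For the lower bound, test the equation on $\min(\phi_0/\epsilon,1)\in\D$. The
double integral in (5) is then nonnegative, and $\epsilon\to0$ gives
$\int W\phi_0\,dx\le M^2I$. Put $d(x)=m_1(1-x)+m_2x$, so that
$d^2/w^2=W-(m_1-m_2)^2$. Using $Y=0$ and the Schwarz inequality,
$$d(\bar x)^2J^2=\Big(\int_0^1\frac dw\,\phi_0\,dx\Big)^2
\le I^2\,[M^2-(m_1-m_2)^2].$$
Inserting $J=\pi/p$ and $d(\bar x)=(m_1+m_2)[M^2-(m_1-m_2)^2]/2M^2$ yields
$I\ge I_-$.

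Now let $m_1\to\infty$ with $m_2$ and $g$ fixed. A fixed smooth test function
of $m_1(1-x)$, with compact support in $(0,\infty)$, shows that
$M^2\le m_1^2+O(m_1)$. Thus $e_2$ and $p$ stay bounded, while $e_2>m_2$ and
$p>g$. It follows that $T$ is of order $M$ and that $I_\pm$ are of order
$M^{-1/2}$. The two bounds on $F$ then have a relative gap $O(M^{-3/2})$, and
$$F=\frac{\sqrt6\,\kappa g}{M}\,\frac{e_2}{\sqrt{e_2^2-m_2^2+g^2}}\,
\big[1+O(1/M)\big].\eqno(18)$$
If $m_2\le g$, then $e_2\le p$. Together with $e_1<M$ and $Z_0<1$, eq.~(16)
gives at every value of $m_1$
$$F<\frac{\sqrt6\,\kappa g}{M}.\eqno(19)$$

\medskip\noindent{\it Equal masses with rotational symmetry.}
The states (2) are not rotationally invariant, and their spin is decoupled.
For equal masses $m$ both defects can be removed. Let $\psi({\bf k})$ be the
normalized wave function in the relative momentum,
$\omega=\sqrt{m^2+{\bf k}^2}$, and ${\bf v}={\bf k}/\omega$. Since
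$d^3k=(\omega^5/m^2)\,d^3v$, the function $\chi=\omega^{5/2}\psi/m$ is
normalized on the ball $|{\bf v}|<1$. We extend it by zero and take the mass
operator
$$M^2\chi=\frac{4m^2}{1-{\bf v}^2}\,\chi
+4\sigma\sqrt{-\Delta_{\bf v}}\;\chi,\qquad|{\bf v}|<1.\eqno(20)$$
It commutes with rotations, so it defines a Poincar\'e-invariant two-body
dynamics by the Bakamjian--Thomas construction [19]. For slow quarks it
reduces to the Schr\"odinger equation with potential $\sigma r$. The standard
light-front decay constant of a singlet $S$ wave, with the Melosh spin
rotation included [6], reads in these variables
$$F=\frac{\sqrt3\,m}{2\pi^{3/2}}\int\frac{\psi}{\omega^{3/2}}\,d^3k
=\frac{\sqrt3\,m}{2\pi^{3/2}}\int\frac{\chi}{\sqrt{1-{\bf v}^2}}\,d^3v .
\eqno(21)$$

Write $\chi=\phi(x)/(\sqrt{4\pi}\,v)$ with $x=(1+v)/2$, and continue $\phi$
antisymmetrically to $v<0$. Then $\|\phi\|=1$. The Fourier transform of a
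radial function is the sine transform of $v\chi$, so
$\sqrt{-\Delta_{\bf v}}$ acts on $\phi$ as $|\partial_v|=H_0/2\pi$. The $S$
waves of (20) are therefore the odd levels of (1), with $g^2=2\sigma/\pi$ and
$m_1^2=m_2^2=m^2+g^2$.

The last integral in (21) equals $\sqrt{4\pi}\,Y[\phi]$, and $Y=\pi g/M$ by
(11). Hence, for the ground state and every radial excitation,
$$\boxed{\;F=\sqrt{\frac{6\sigma}{\pi}}\;\frac mM\;}\eqno(22)$$
For $M\to2m$ this is the result of Refs.~[1, 2], $F^2=12|\psi(r=0)|^2/M$ with
$|\psi(r=0)|^2=m\sigma/4\pi$. Here it has been extended to quarks of any
speed, with no semiclassical approximation.

\section{Numerical results}

The numbers below come from evaluating the preceding formulas by hand. The
only numerical solution of (1) that enters is the published spectrum for
$m_1=m_2=g$ [13, 18]. It is $s_n=\pi^2g^2l_n$, with
$$l_0,\dots,l_5=0.737062,\ 1.753731,\ 2.748161,\ 3.751058,\ 4.749295,\
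5.750493,$$
so that $p=1.3486\,g$ for the ground state.

This case provides a check. Here $u_0=w/\pi$, so $r'(0)=1/\pi^2$, and (13)
gives $\sum(-1)^n/l_n=1$. The first two factors of $Z_0$ multiply to
$0.75346$. For each later factor, minus its logarithm lies between
$l_0\delta_j$ and $l_0\delta_j/(1-l_0/l_5)$, where $\delta_j=1/l_j-1/l_{j+1}$.
The sum rule fixes the sum of the $\delta_j$ over odd $j\ge5$ to be $0.09437$.
Thus $0.695<Z_0<0.703$.

An independent enclosure follows from completeness alone. It uses
$\sum I_n^2=1$, $\sum I_n^2/s_n=\int u_0\,dx=1/8$, and the vanishing of $I_n$
for odd $n$. Table~I shows that the enclosures agree.

\medskip\noindent TABLE I. The integral $I_0$ for $m_1=m_2=g$.
\begin{center}
\begin{tabular}{l|c|c}
Method&Levels used&$I_0$\\ \hline\hline
Bounds (17)&$s_0$&$0.863-1$\\
Completeness&$s_0,s_2$&$0.935-0.954$\\
Formula (15)&$s_0,\dots,s_5$&$0.938-0.948$\\ \hline
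\end{tabular}
\end{center}

We turn to heavy mesons. The spectroscopic fit of Ref.~[11] has
$\kappa=523$~MeV, $m_{u,d}=46$~MeV, $m_s=357$~MeV and $m_b=4640$~MeV. Its
heavy-light coupling is $\sqrt\pi\,g=680$~MeV, or $g\approx384$~MeV. Both
light masses are below $g$ and $M>m_b$, so (19) gives
$$F_B,\ F_{B_s}<106~{\rm MeV}.$$
This parameter set is therefore incompatible with the lattice values.

Equation (18) shows that the scaling $F\propto M^{-1/2}$ requires
$\kappa^2\propto M$ at fixed $g$. As an illustration we take
$\kappa^2=(0.24~{\rm GeV})\,M$, which was obtained from Regge trajectories in
Ref.~[20], and a constituent mass $m_2=g$. Then $p=e_2$, $T=M-2p$ and
$m_1^2=M^2-2Mp+g^2$. As $M$ grows continuously and without limit with $m_1$,
exactly one $m_1>g$ reproduces the measured $D$ or $B$ mass. We enclose it
without solving (1).

The choice $\ell=q$ in (8) gives $\int x\phi_0^2\,dx=e_1/M$, a virial relation
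of the kind used in Ref.~[16]. The Feynman--Hellmann formula and Jensen's
inequality then give $dM^2/dm_1^2=\int\phi_0^2\,dx/x\ge M/e_1$. On the other
hand $dm_1^2/dM=2e_1-2M\,dp/dM$. Hence $dp/dM\ge0$, and $p$ is at least its
value at $m_1=g$.

For an upper limit, use the test function $wx^{K-1}$, whose sine coefficients
have modulus $2n\binom{2K}{K-n}/(K4^K)$. Its Rayleigh quotient is
$\frac{2K+1}{2K-1}(\alpha_1+c_Kg^2)$, where the finite sum in (5) gives
$c_2=9\pi^2/16$ and $c_7<21.221$. Therefore
$$1.348\,g<p\le\frac{M}{2K+1}+\frac{c_Kg^2}{2M}.\eqno(23)$$
We use $K=2$ for the $D$ and $K=7$ for the $B$. At fixed $M$ both bounds (17)
on $F$ decrease with $p$, so it suffices to evaluate them at the ends of (23).

\medskip\noindent TABLE II. Enclosures for $m_2=g$ and
$\kappa^2=(0.24~{\rm GeV})M$, rounded outwards. Masses and decay constants are
in MeV.
\begin{center}
\begin{tabular}{c|c c c|c c c}
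&\multicolumn{3}{c|}{$D(1870)$}&\multicolumn{3}{c}{$B(5279)$}\\
$g$&$p_{\max}/g$&$m_c$&$F_D$&$p_{\max}/g$&$m_b$&$F_B$\\ \hline\hline
384&1.544&1190--1310&176--219&1.689&4600--4750&158--172\\
450&1.500&1080--1200&186--234&1.687&4470--4660&178--196\\ \hline
\multicolumn{3}{l}{Micu [5]}&60--185&&&80--205\\
\multicolumn{3}{l}{Lattice [4]}&212.0(7)&&&190.0(1.3)\\ \hline
\end{tabular}
\end{center}

The first row involves no fit to decay constants, although it combines scales
from two different analyses. In the second row $g$ was chosen so that both
intervals contain the lattice values. Most of each width comes from (23). At
$p=p_{\max}$ in the first row, the bounds (17) alone have half-widths of
$1.3\%$ for the $D$ and $0.25\%$ for the $B$.

\section{Comments and conclusions}

Equation (16) uses the same kind of input as the formula of Ref.~[5], namely
quark masses, meson masses and a few scales. Both contain the rest-frame
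momentum of a free quark pair. The difference is that the unknown internal
function has been replaced by $Z_n$, which the spectrum fixes. For heavy-light
mesons even $Z_0$ is hardly needed, as (17) shows. In the model (20) the decay
constant is elementary for every level. The price is a change of model: we
have used confining equations in place of Micu's vacuum-like component.

The exact solution also settles a question about the model (2). In two
dimensions the decay constant scales as $M^{-1/2}$ [21], as our bounds $I_\pm$
confirm. Ref.~[11] states that this behaviour carries over to four dimensions
with a universal $\kappa$. Equation (18) shows that it does not, because the
weight $w$ in (3) costs a further factor $M^{-1/2}$. The need for
$\kappa^2\propto M$, found in Ref.~[20] for a postulated longitudinal mode,
thus persists when that mode solves 't~Hooft's equation.

The results have several limits. Neither model contains transverse gluon
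exchange or flavour-singlet mixing, so we say nothing about $\eta$ and
$\eta'$. For two light quarks (16) remains exact, but the bounds (17) are weak
and the excited levels are needed. Table~II uses a single light-quark mass and
does not address $F_{D_s}/F_D$. Its intervals control the solution of the
model, and they do not measure the distance between the model and QCD. Finally,
we have not found a counterpart of (22) for unequal masses.

\vskip0.5cm
\noindent{\Large\bf References}
\begin{enumerate}
\item R. Van Royen and V.F. Weisskopf, Nuovo Cim. A{\bf50}, 617 (1967).
\item C. Quigg and J.L. Rosner, Phys. Rep. {\bf56}, 167 (1979).
\item B. Durand and L. Durand, Phys. Rev. D{\bf25}, 2312 (1982); D{\bf30},
1904 (1984).
\item Y. Aoki {\it et al.}, FLAG Review 2024, arXiv:2411.04268.
\item L. Micu, {\it The decay constants of pseudoscalar mesons in a
relativistic quark model}, arXiv preprint (August 1996).
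\item W. Jaus, Phys. Rev. D{\bf44}, 2851 (1991).
\item D. Ebert, R.N. Faustov and V.O. Galkin, Phys. Lett. B{\bf635}, 93
(2006); J. Wu {\it et al.}, arXiv:2603.08114.
\item S.J. Brodsky, G.F. de T\'eramond, H.G. Dosch and J. Erlich, Phys. Rep.
{\bf584}, 1 (2015).
\item G. 't~Hooft, Nucl. Phys. B{\bf75}, 461 (1974); C.G. Callan, N. Coote and
D.J. Gross, Phys. Rev. D{\bf13}, 1649 (1976).
\item S.S. Chabysheva and J.R. Hiller, Ann. Phys. {\bf337}, 143 (2013).
\item M. Ahmady, H. Dahiya, S. Kaur, C. Mondal, R. Sandapen and N. Sharma,
arXiv:2105.01018.
\item J. Lan, S. Kaur and C. Mondal, arXiv:2605.13422; O. Hemmati and
R. Khosravi, arXiv:2611.01662.
\item V.A. Fateev, S.L. Lukyanov and A.B. Zamolodchikov, arXiv:0905.2280.
\item A. Litvinov and P. Meshcheriakov, arXiv:2409.11324; A. Artemev,
A. Litvinov and P. Meshcheriakov, arXiv:2504.12081; P. Betzios,
arXiv:2610.37667; B. Boldis, N. Gromov, G.P. Korchemsky and A. Testa,
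arXiv:2611.21724.
\item A. Litvinov, E. Shestopalov and N. Slavnov, arXiv:2611.21787.
\item M. Burkardt and N. Uraltsev, hep-ph/0005278.
\item T. Kato, {\it Perturbation Theory for Linear Operators} (Springer,
1966), Ch.~VII; M. Fukushima, Y. Oshima and M. Takeda, {\it Dirichlet Forms
and Symmetric Markov Processes} (de Gruyter, 1994), Sec.~1.4.
\item T. Kulczycki, M. Kwa\'snicki, J. Ma{\l}ecki and A. St\'os, Proc. London
Math. Soc. {\bf101}, 589 (2010).
\item B. Bakamjian and L.H. Thomas, Phys. Rev. {\bf92}, 1300 (1953).
\item H.G. Dosch, G.F. de T\'eramond and S.J. Brodsky, Phys. Rev. D{\bf95},
034016 (2017); M. Nielsen {\it et al.}, Phys. Rev. D{\bf98}, 034002 (2018).
\item B. Grinstein and P.F. Mende, Phys. Rev. Lett. {\bf69}, 1018 (1992).
\end{enumerate}
\end{document}
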